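# Convergent Turn Orders for Random Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study best-response dynamics in which $n$ players move in a fixed cyclic order. An order chosen in advance is known to fail in almost all large games. We prove that, when the number of actions per player is bounded, almost every game with a pure Nash equilibrium has an order that leads *every* starting profile to an equilibrium. This takes $O(\sqrt{N\log N})$ rounds, where $N$ is the number of profiles, and the exponent $1/2$ is optimal. Likewise, almost every Boolean network with a fixed point has a sequential update schedule without limit cycles.

The proof applies the second moment method to the orders under which one round of play has a single cycle, passing through a prescribed profile. A determinant expansion shows that equilibria are asymptotically the only source of correlation between orders.

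## 1. Introduction and main results

Letting the players of a game improve their actions in turn is the simplest way to look for an equilibrium. Suppose that player $j\in[n]$ has $m_j\ge2$ actions. Let $X$ be the set of action profiles, and let $N=|X|$. If payoffs have no ties, player $j$ has a unique best response at each profile $x$. We write $u_j(x)$ for the profile obtained by playing it. A (pure Nash) *equilibrium* is a common fixed point of $u_1,\dots,u_n$.

An *order* is a permutation $\pi$ of the players. A *round* applies their updates in that order, and defines a map $f_\pi:X\to X$. Each coordinate is updated once per round, so the fixed points of $f_\pi$ are the equilibria. We call $\pi$ *convergent* if $f_\pi$ has no other periodic point.

We consider two random models.

- In a *random game*, the best responses of each player to the different choices of the others are independent and uniform. This is the law induced by i.i.d. continuous payoffs.
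- In a *random network*, the new action of $j$ at $x$ is independent and uniform for every pair $(j,x)$. When all $m_j=2$, this is a uniform Boolean network.

Throughout, $m_j\le m$ for a fixed $m$, and $n\to\infty$. We say that an event holds *w.h.p.* if its probability tends to $1$. The number of equilibria is asymptotically Poisson with mean $1$ (see [RS]).

Earlier work shows that convergence depends sharply on who moves when. Heinrich, Jang, Mungo, Pangallo, Scott, Tarbush and Wiese [H+] proved that under a prescribed cyclic order, which they call the clockwork sequence, the probability of reaching an equilibrium tends to $0$. Wiese and Heinrich [WH] studied how rarely a prescribed order converges from all profiles.

With freedom in the choice of mover, the picture is reversed. W.h.p., if there is an equilibrium, one can be reached from every profile. This is due to Bollobás, Gotsman and Shamir [BGS] for Boolean networks. For games see Amiet, Collevecchio, Scarsini and Zhong [ACSZ], and Johnston, Savery, Scott and Tarbush [JSST]. In these results the sequence of movers is random, or is tailored to the starting profile.

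This leaves open whether cyclic play is itself the obstacle, or only the choice of the order in advance. We have not seen the question stated as a conjecture, but the results above do not decide it. We answer it as follows.

**Theorem 1.1 (Main result).** *In both models the following holds w.h.p. If there is an equilibrium, then there is an order under which every profile reaches an equilibrium within $\lceil3\sqrt{N\log N}\rceil$ rounds. There are even $n^{\gamma n}$ such orders, for some $\gamma=\gamma(m)>0$.*

In particular, the probability that a convergent order exists tends to $1-1/e$. The theorem strengthens the reachability statement above: a single schedule works for all profiles, and its period is the least in which every player moves. Some restriction on the number of actions is necessary. For fixed $n$ and $m_1=\dots=m_n\to\infty$, each of the finitely many orders fails w.h.p. by [H+].

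The main step is a structure result in which no equilibrium is assumed. We say that an order $\pi$ is *rooted at* a profile $s$ if every cycle of $f_\pi$ contains $s$.

**Theorem 1.2 (Main structure result).** *Fix a profile $s$. W.h.p., either some profile other than $s$ is an equilibrium, or some order is rooted at $s$.*

Two questions remain. We do not know how fast $m$ may grow with $n$, nor whether a convergent order can be found in time much smaller than $N$. The number of rounds in Theorem 1.1, however, is optimal up to a power of $\log N$.

**Theorem 1.3 (Lower bound).** *In both models, w.h.p. no order takes every profile to an equilibrium within $\sqrt N/n^2$ rounds.*

## 2. Heuristics, main tools, and structure of the paper

### 2.1 Heuristics: random mappings

Three observations suggest Theorem 1.2.

1. A uniform random map on $N$ points has all its cycles through a given point with probability $1/N$. One can hope that $f_\pi$ behaves in the same way.
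2. There are $n!$ orders, and $n!$ is much larger than $N\le m^n$.
3. An equilibrium other than $s$ obstructs all orders at once, and it is absent with probability about $1/e$.

If there is no other common obstruction, then the second moment of the number of rooted orders should be about $e$ times the square of its mean.

### 2.2 Tools: determinants and explorations

Chapuy and Perarnau [CP] used the second moment method over many words to find one that acts on a uniform random automaton as a tree. We use their scheme, with orders as words. Their theorem does not apply here, since our updates change one coordinate at a time.

In place of their bijection we use the matrix-tree determinant, expanded around its mean. Its terms are systems of walks with marked steps, and every walk has a mark in each round. Two orders are correlated only through systems that meet at all their marks. We show that such meetings are costly, unless both walks stand still at one profile. This exception produces the factor $e$, much as short cycles do in the small subgraph conditioning method [RW].

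Our counting loses an absolute constant per step. To absorb the loss, we group the players into blocks with many joint actions, and we only permute the blocks.

### 2.3 Structure of the paper

Section 3 fixes the notation, and Section 4 lists the statements that make up the proof. Section 5 establishes the expansion, and Section 6 deduces the main theorems. Section 7 sets up an exploration process. We use it in Sections 8 and 9 to prove the two main estimates. Section 10 proves the lower bound.

## 3. Notation

### 3.1 Keys, blocks and steps

The *key* read by $u_j$ at $x$ is $(j,x_{-j})$ in a game, and $(j,x)$ in a network. Keys carry independent uniform responses. In both models, two profiles with the same key have the same image under $u_j$.

Let $M\ge m$ be a large constant, to be chosen in Section 6. Partition the players greedily into $b$ *blocks*, so that the number $M_i$ of joint actions of block $i$ satisfies $M\le M_i\le M^3$. Then $M^b\le N\le M^{3b}$ and $b=\Theta(n)$.

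The letters $C,c$ denote positive absolute constants, independent of $m$, $M$ and $n$, whose values may change. We assume that $n$ is large in terms of $M$.

Let $U_i$ be the composition of the updates of block $i$, in a fixed internal order. Until Section 10, an order means an order of the blocks, and we also read it cyclically.

A *fibre* of block $i$ is a class of profiles that agree outside block $i$. Fibres of different blocks are regarded as different. The restrictions of the maps $U_i$ to their fibres read disjoint sets of keys, so they are independent.

A *step* is a triple $(i,x,y)$, with $x$ and $y$ in one fibre of block $i$. Its *input* is $x$, its *output* is $y$, and its *end* is $(i,y)$. It *occurs* if $U_ix=y$. A *$\pi$-walk* is a sequence of steps whose blocks follow $\pi$ cyclically, each output being the next input.

Fix $s$, and let $Y_\pi$ be the indicator that $\pi$ is rooted at $s$.

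### 3.2 Diagrams and pairs

A *track* is a $\pi$-walk with some steps *marked*, in which every run of unmarked steps has length less than $b$. It is of one of two kinds.

- A *closed* track is a closed walk, considered up to rotation. Its length is a multiple of $b$.
- An *open* track begins with a marked step, and finishes at $s$ with a step of the last block of $\pi$.

A closed track of length $b$ stays at one profile, and we call it a *star*.

A *$\pi$-diagram* is a set of tracks, at most one of them open. Its marked steps must have distinct pairs (block, input) and distinct ends. Its *term* is the random variable

$$\prod_{\text{marked}}\Big(\mathbf 1[\text{the step occurs}]-\frac1{M_i}\Big)\prod_{\text{unmarked}}\frac1{M_i}.$$

Put $J=\lfloor N^{0.55}\rfloor$ and $L=bJ$. Given orders $\pi$ and $\pi'$, a *pair* consists of a $\pi$-diagram $\mathcal D$ and a $\pi'$-diagram $\mathcal D'$ whose marked steps occupy the same set of at most $L$ fibres. Its *value* is the modulus of the expected product of the two terms. Its *length* is $\tau=\ell+\ell'$, where $\ell$ and $\ell'$ count the steps of $\mathcal D$ and $\mathcal D'$. Each fibre holds at most $M^3$ marked steps of each diagram, so

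$$\tau\le2bM^3L\le N^{0.56}.\tag{1}$$

Join two tracks of a pair if they have marked steps in a common fibre. This defines the *components* of the pair. A nonempty pair is

- *closed* if it is connected and has no open track;
- *open* if each component contains an open track;
- *principal* if each diagram is a single star, both at the same profile.

### 3.3 Transverse orders

Put $\Delta=10^4$. Let $\delta\in(0,1)$ be the absolute constant fixed in Section 9, and put $\eta=10^{-4}\delta/2$.

Two distinct blocks are *close* in an order if their cyclic distance is at most $\Delta+1$. A block is *tied* if some other block is close to it in both $\pi$ and $\pi'$. The two orders are *transverse* if at most $\eta b$ blocks are tied.

## 4. Proof backbone

### 4.1 First moment

**Proposition 4.1.** *We have $NY_\pi=\sum_\Phi Y_{\pi,\Phi}$, summed over sets $\Phi$ of fibres. Here $Y_{\pi,\Phi}$ is a signed sum of the terms of the $\pi$-diagrams whose marked steps occupy exactly $\Phi$. Moreover $Y_{\pi,\emptyset}=1$, and averaging $Y_{\pi,\Phi}$ over the keys of any one fibre of $\Phi$ gives $0$. In particular, $\mathbb EY_\pi=1/N$.*

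**Lemma 4.2.** *Uniformly in $\pi$, we have $\sum_{|\Phi|>L}\mathbb EY_{\pi,\Phi}^2=o(1)$.*

### 4.2 Second moment

**Lemma 4.3.** *Two independent uniform orders are transverse with probability $1-o(1/N)$.*

**Lemma 4.4 (Long pairs).** *Let $\pi,\pi'$ be transverse, and let $\tau\ge\delta b$. The non-principal pairs of length $\tau$ that are closed or open have total value at most $C^\tau M^{3-c\tau}$.*

**Lemma 4.5 (Short pairs).** *Suppose that $M$ exceeds an absolute constant. Then the total value of the nonempty pairs of length less than $\delta b$, averaged over $\pi$ and $\pi'$, is $o(1)$.*

**Proposition 4.6 (Main second moment bound).** *The variable $Z=\frac N{b!}\sum_\pi Y_\pi$ satisfies $\mathbb EZ^2\le e+o(1)$.*

### 4.3 Probabilistic consequences

Let $\mathcal A$ be the event that no profile other than $s$ is an equilibrium. Put $H=\lceil3\sqrt{N\log N}\rceil$.

**Corollary 4.7 (implies Theorem 1.2).** *W.h.p., either $\mathcal A$ fails, or there are at least $b!/(2N)$ orders under which every profile visits $s$ within $H$ rounds.*

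## 5. The determinant expansion and its properties

**Lemma 5.1.** *Let $U$ be a composition of updates of distinct players, who have $K$ joint actions. Let $x,y$ agree outside these players. Then $\mathbb P(Ux=y)=1/K$. Conditionally on any events $Ux_k=y_k$ with all $y_k\ne y$, this probability is at most $1/K$.*

*Proof.* The profiles $x$ and $y$ determine all intermediate profiles. So the event $Ux=y$ prescribes the response at one specified key for each player. If two such events share a key and both hold, their trajectories coincide after that update, and their outputs are equal. Hence $Ux=y$ is either incompatible with the conditioning or independent of it. ∎

In particular, if $y_1,\dots,y_q$ are distinct, then

$$\mathbb P\big(f_\pi(x_k)=y_k\text{ for all }k\le q\big)\le N^{-q}.\tag{2}$$

We identify a map with the matrix whose row $x$ is the indicator of the image of $x$. The matrix $P_i=\mathbb EU_i$ averages over the fibres of block $i$. The next lemma is a form of the Lindström–Gessel–Viennot cancellation [L].

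**Lemma 5.2.** *The exterior product of any nonempty set of rows of $U_i-P_i$ has mean zero.*

*Proof.* The mean of a minor of $u_j$ is the same minor of $\mathbb Eu_j$. Indeed, rows with distinct keys are independent, while two rows with the same key are equal in both matrices. By independence of the players and the Cauchy–Binet formula, the same holds for $U_i$ and $P_i$. Expand the exterior product by multilinearity. Taking means replaces $U_i$ by $P_i$ in every term, and the terms then sum to zero. ∎

*Proof of Proposition 4.1.* A *node* $(x,i)$ stands for the profile $x$ with block $i$ about to move. Let $F$ be the map $(x,i)\mapsto(U_ix,i^+)$, where $i^+$ follows $i$ in $\pi$. Put $\bar F=\mathbb EF$ and $D=F-\bar F$. Let $\rho$ be the node formed by $s$ and the first block, and let $\mathbf r$ be its indicator column.

The principal minor of $I-F$ obtained by deleting $\rho$ is $\sum_{\mathcal C}(-1)^{|\mathcal C|}$, summed over sets $\mathcal C$ of cycles of $F$ that avoid $\rho$. This sum equals $Y_\pi$. Since $I-F$ is singular, we get

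$$Y_\pi=\det(A-D),\qquad\text{where }A=I-\bar F+\mathbf r\mathbf r^{\mathsf T}.$$

Likewise, $\det A$ is the principal minor of $I-\bar F$ at $\rho$. The product of all the $P_i$ has every entry equal to $1/N$. Eliminating the nodes of all blocks but the first therefore gives $\det A=1-(N-1)/N=1/N$.

Let $G=I+\bar F+\dots+\bar F^{b-1}$. Each row of $D$ has sum zero and is supported on the nodes of one block. Hence $D\bar F^b=0$, and $DG(I-\bar F)=D$. The columns of $\bar F$ sum to $1$, so

$$(DG-DG\,\mathbf r\mathbf 1^{\mathsf T})A=D.$$

Adding one index $*$ and using a Schur complement, we obtain

$$NY_\pi=\det(I-DG+DG\,\mathbf r\mathbf 1^{\mathsf T})=\det(I-\hat D\hat G),$$

where

$$\hat D=\begin{pmatrix}D&0\\0&1\end{pmatrix},\qquad \hat G=\begin{pmatrix}G&G\mathbf r\\-\mathbf 1^{\mathsf T}&0\end{pmatrix}.$$

Now expand in principal minors and apply Cauchy–Binet:

$$NY_\pi=\sum_S(-1)^{|S|}\det(\hat D\hat G)_{S,S}=\sum_{|S|=|V|}(-1)^{|S|}\det\hat D_{S,V}\,\det\hat G_{V,S}.$$

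A nonzero entry of $D$ is the factor of a marked step. A nonzero entry of $G$ is the product of the $1/M_i$ along the unique walk of length less than $b$ between two nodes. So the monomials of the last sum are, up to sign, the terms of the diagrams. The marked steps start in $S$ and arrive in $V$. The cycle through $*$, if there is one, is the open track.

Let $Y_{\pi,\Phi}$ collect the sets $S$ whose nodes occupy exactly $\Phi$. The minor $\det(\hat D\hat G)_{S,S}$ is a linear function of the exterior product of its rows of $D$ in a given fibre. The coefficients do not depend on the keys of that fibre. Lemma 5.2 now gives the averaging property. Finally $\hat G(*,*)=0$, so $Y_{\pi,\emptyset}=1$. ∎

*Proof of Lemma 4.2.* We have

$$Y_\pi=\sum_{B\subseteq X\setminus\{s\}}\ \sum_{\sigma\in\mathrm{Sym}(B)}(-1)^{\mathrm{cyc}(\sigma)}\,\mathbf 1[f_\pi=\sigma\text{ on }B].$$

Let $g$ be the part of this sum with $|B|\le J$. Each of its summands depends on at most $L$ fibres, so $g$ is orthogonal to every $Y_{\pi,\Phi}$ with $|\Phi|>L$. The sum in the lemma is therefore at most $N^2\,\mathbb E(Y_\pi-g)^2$.

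The difference $|Y_\pi-g|$ is at most the number of unions of cycles of size greater than $J$. A union of $k$ cycles is the union of at most $3^k$ ordered pairs of such sets. Also $\sum_{\sigma\in S_q}3^{\mathrm{cyc}(\sigma)}=(q+2)!/2$. By (2),

$$\mathbb E(Y_\pi-g)^2\le\sum_{J<q\le N}\binom Nq\frac{(q+2)!}{N^q}\le\sum_{J<q\le N}(q+2)^2e^{-q(q-1)/(2N)}=o(N^{-2}).\qquad∎$$

## 6. First and second moment asymptotics

*Proof of Lemma 4.3.* Join two blocks if they are close in both orders. This graph has degree at most $2\Delta+2$. If more than $\eta b$ blocks are tied, it has a matching with $r=\lceil\eta b/(4\Delta+6)\rceil\le b/4$ edges.

Given $\pi$, there are at most $2^b(2\Delta+2)^r$ candidate matchings. Each has all its edges close in $\pi'$ with probability at most $((4\Delta+4)/b)^r$. The product is at most $C^bb^{-cb}$, which is $o(M^{-3b})$. ∎

*Proof of Proposition 4.6.* Choose $M\ge m$ large enough for Lemma 4.5, and so that $CM^{-c}\le1/2$ in Lemma 4.4. Put $R(\pi,\pi')=N^2\,\mathbb EY_\pi Y_{\pi'}$. Then $\mathbb EZ^2$ is the average of $R$.

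By Proposition 4.1, summands with different sets $\Phi$ are orthogonal. By Lemma 4.2 and Cauchy–Schwarz, the sets with $|\Phi|>L$ contribute $o(1)$. So $R$ is at most $o(1)$ plus the total value of all pairs.

Values multiply over components, by independence of the fibres. Every pair splits uniquely into a set of closed pairs and at most one open pair. Hence

$$R(\pi,\pi')\le(1+W_{\rm open})\exp(W_{\rm closed})+o(1),$$

where $W_{\rm open}$ and $W_{\rm closed}$ are the total values of the open and of the closed pairs.

A principal pair is determined by a profile and a set $B$ of marked blocks. The principal pairs thus have total value at most

$$N\sum_B\ \prod_{i\in B}\Big(\frac1{M_i}-\frac1{M_i^2}\Big)\prod_{i\notin B}\frac1{M_i^2}=1.$$

Closed pairs have length at least $2b$. For transverse orders, Lemma 4.4 therefore gives $W_{\rm closed}\le1+o(1)$. It also shows that open pairs of length at least $\delta b$ contribute $o(1)$. The shorter ones contribute $o(1)$ on average, by Lemma 4.5.

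For the remaining orders we use $R\le N^2\,\mathbb EY_\pi=N$ together with Lemma 4.3. ∎

*Proof of Corollary 4.7.* Any $k$ distinct profiles are all equilibria with probability $N^{-k}$, unless two of them share a key, in which case the probability is $0$. For fixed $k$, only $o(N^k)$ tuples are of the second kind. The method of moments gives the Poisson limit, and so $\mathbb P(\mathcal A)\to1/e$.

We have $\mathbb EZ=1$, and $Z=0$ outside $\mathcal A$. Hence

$$\mathbb E(Z-e\mathbf 1_{\mathcal A})^2=\mathbb EZ^2-2e+e^2\,\mathbb P(\mathcal A)=o(1).$$

So w.h.p., either $\mathcal A$ fails or at least $b!/N$ orders are rooted at $s$.

Call $\pi$ *slow* if $x,f_\pi(x),\dots,f_\pi^H(x)$ are distinct for some $x$. By (2), this has probability at most $Ne^{-H^2/(2N)}\le N^{-7/2}$. By Markov's inequality, w.h.p. fewer than $b!/(2N)$ orders are slow. Under a rooted order that is not slow, every profile visits $s$ within $H$ rounds. ∎

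*Proof of Theorem 1.1.* Call a game or network *bad* if it has fewer than $b!/(2N)$ orders that take every profile to an equilibrium within $H$ rounds. Note that $b!/(2N)\ge n^{\gamma n}$ for some $\gamma(m)>0$. The number of equilibria has mean $1$. It therefore suffices to show, for each fixed $k\ge1$, that the probability of being bad with exactly $k$ equilibria is $o(1)$.

Fix $s_1,\dots,s_k$ with no shared key. They are all equilibria with probability $N^{-k}$. The conditional law is obtained from an unconditioned sample $\Gamma$ by overwriting the keys at $s_1,\dots,s_k$ so that these profiles are fixed. Call the result $\Gamma^*$.

A trajectory of $\Gamma^*$ follows $\Gamma$ until it reads an overwritten key. That update puts it at one of $s_1,\dots,s_k$, where it stays. So an order under which every profile visits $s_1$ within $H$ rounds in $\Gamma$ converges within $H$ rounds in $\Gamma^*$.

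At most $knm$ profiles read an overwritten key. The probability that one of them is an equilibrium of $\Gamma$ is at most $knm/N$. Every other equilibrium of $\Gamma$ remains one in $\Gamma^*$. Thus, up to probability $o(1)$, if $\Gamma^*$ has exactly $k$ equilibria then $\Gamma$ has none.

By Corollary 4.7 with $s=s_1$, the probability that $\Gamma^*$ is bad with exactly $k$ equilibria is $o(1)$, uniformly in the tuple. Summing over the at most $N^k$ tuples finishes the proof. ∎

## 7. Exploration process

### 7.1 Weights and shapes

A *labelling* of a pair declares each marked step *real* or *virtual*. Unmarked steps are virtual. The *weight* of a labelled pair is

$$\mathbb P(\text{all real steps occur})\prod_{\text{virtual}}\frac1{M_i}.$$

By expanding the two terms, we see that the value of a pair is at most the sum of the weights of its labellings. We may ignore labelled pairs of weight zero.

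An end is *shared* if it is the end of a real step in both diagrams. We write $a$ for the number of shared ends.

To explore a labelled pair, we list its tracks in some sequence. We follow each track step by step, starting closed tracks wherever we like. The weight is then a product of *factors*. A virtual step has factor $1/M_i$. The factor of a real step is its conditional probability given the earlier real steps.

A real step is *forced* if an earlier real step has the same end. That earlier step necessarily lies in the other diagram. We use two facts, the second of which follows from Lemma 5.1.

- **(F1)** Given the past, and the block, input and label of a step, its factors sum to $1$ over its possible outputs.
- **(F2)** A step that is not forced has factor at most $1/M_i$.

The *shape* of a listing records, for each track, its diagram, kind, length and first block, and one spare bit. It also records which steps are marked, real and forced. The first block of an open track is determined by its length, and a closed track has length at least $b$. So there are at most $C^\tau$ shapes of length $\tau$. We may therefore fix the shape, at the cost of this factor.

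### 7.2 The symbol model

A closed track is specified by one *symbol* per step, namely the new joint action of the block that moves. The profile after a step is spelled by the last $b$ symbols, read cyclically.

An open track of length $\lambda$ is specified by $\lambda+b$ symbols: the initial profile, followed by the new joint actions. The last $b$ symbols spell $s$. The first $\lambda$ are *free*, and step $t$ overwrites symbol $t$. All symbols of closed tracks are also called free.

In both cases, the *window* of a step is the set of $b$ symbol positions that spell its output. In the *symbol model* for a given shape, the free symbols are independent and uniform.

**Lemma 7.1.** *Fix the shape of a family of tracks of one diagram, listed first. Over any set $\mathcal E$ of such families, the products of factors sum to at most the probability of $\mathcal E$ in the symbol model. In particular they sum to at most $1$.*

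*Proof.* No step is forced, and there is one free symbol of the corresponding block for each step. Apply (F2). ∎

### 7.3 Exploring the second diagram

**Lemma 7.2.** *Fix a family $\mathcal T$ of tracks of one diagram, listed first. The families of tracks of the other diagram that bring the total length to at most $\tau$ contribute at most $C^\tau M^3$ in all.*

*Proof.* A track with no forced step contributes at most $1$, as in Lemma 7.1.

Start every other closed track just after a forced step. Its starting point is then the end of a real step of $\mathcal T$, and different tracks use different steps. List these tracks in the sequence in which those steps appear in $\mathcal T$. There are at most $2^\tau$ choices for the set of starting points. Each of these tracks then contributes at most $1$, by (F1).

For an open track with a forced step, choose the end and the input of its first forced step. This can be done in at most $\tau M^3$ ways. The earlier steps form an unforced walk to a known profile, so they contribute at most $1$. The later steps contribute at most $1$ by (F1). ∎

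**Lemma 7.3 (Few shared ends).** *For any two orders, the labelled pairs of length $\tau$ with $a\le\tau/96$ have total weight at most $C^\tau M^{3-\tau/32}$.*

*Proof.* By symmetry assume $\ell'\ge\ell$, and list $\mathcal D$ first. By Lemma 7.1 it suffices to bound the contribution of $\mathcal D'$ for a given $\mathcal D$. The marked steps of $\mathcal D'$ lie in at most $\tau$ known fibres. By (1), the input of such a step has at most $\tau M^3\le N^{0.57}$ possible values.

Consider a track of $\mathcal D'$ of length $\lambda\ge b$, started at a marked step, with $a_0$ forced steps. Call a time $t\in\{0,\dots,\lambda\}$ *anchored* if step $t+1$ is marked or $t=\lambda$. Consecutive anchored times differ by at most $b$.

Put $t_1=\lambda$. Let $t_{k+1}$ be the last anchored time not exceeding $t_k-b$, as long as that time is at least $b$. This produces $r$ times, with $t_k-t_{k+1}<2b$ and $t_r<3b$. Hence $r\ge\lambda/(3b)$.

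Fix the profiles at times $0,t_2,\dots,t_r$, in at most $N^{0.57r}$ ways. The profile at time $t_1$ is then known, since it is the initial profile or $s$. These profiles determine the symbols written in the $b$ steps before each $t_k$. By (F2), the factors of those steps have product at most $N^{-r}M^{3a_0}$. We sum over the other steps using (F1). The track therefore contributes at most

$$N^{-0.43r}M^{3a_0}\le M^{3a_0-\lambda/8}.$$

A track of length $\lambda<b$ is open, and is determined by its initial profile. It contributes at most $\tau M^3M^{a_0-\lambda}$.

Altogether we obtain $C^\tau M^{3+3a-\ell'/8}$. Since $\ell'\ge\tau/2$, we have $3a-\ell'/8\le-\tau/32$. ∎

## 8. Proof of Lemma 4.4

By Lemma 7.3 we may assume that $a>\tau/96$.

Take a shared end $(i,y)$ whose block is not tied, and follow its track in $\mathcal D'$. If the next shared end $(i',y')$ comes within $\Delta$ steps, we call the two ends a *link*. In that case $y$ and $y'$ differ in at most $\Delta$ blocks. Moreover $i$ and $i'$ are not close in $\pi$, because they are close in $\pi'$.

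Each block occurs at most $\tau/b+1$ times in $\mathcal D'$, and $\tau\ge\delta b$. So the number of shared ends that do not begin a link is at most

$$\frac\tau\Delta+1+\eta(\tau+b)\le3\cdot10^{-4}\,\tau\le\frac a{10}.$$

There are thus at least $0.9a$ links, and each shared end belongs to at most two of them.

We now view a link as two real steps of $\mathcal D$. It is *remote* if their windows are disjoint. Otherwise the two steps lie on one track. The link is then *stellar* if this track is a star, and *local* if it is not.

### 8.1 At least $a/20$ links are local

The two steps of a local link are $h$ steps apart on their track, where $\Delta+1<h<b$. These $h$ steps update distinct blocks, so at most $\Delta$ of them change the profile. One of the first $\Delta+1$ is therefore *idle*, meaning that its input equals its output.

An idle step arises in this way from at most $2\Delta+2$ links. So $\mathcal D$ has at least $q=\lceil c\tau\rceil$ idle steps outside stars.

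In the symbol model, $q$ specified steps outside stars are all idle with probability at most $M^{-q/2}$. Indeed, on the open track each of them prescribes the free symbol that it overwrites. On a closed track of length $kb$ with $k\ge2$, the $k$ symbols of a block form a cycle. Then $q'$ equalities between neighbours prescribe $\min(q',k-1)\ge q'/2$ symbols.

There are at most $2^\tau$ sets of steps to consider. Lemmas 7.1 and 7.2 bound the total weight in this case by $C^\tau M^{3-c\tau}$.

### 8.2 At least $a/20$ links are remote

A window meets the windows of fewer than $2b$ steps. We can therefore greedily select $r=\lceil c\tau/b\rceil$ remote links whose $2r$ windows are pairwise disjoint.

All windows that contain a non-free symbol intersect one another. So each selected link has a window consisting of free symbols. Given all other symbols, this window agrees with its partner outside at most $\Delta$ blocks with probability at most $(bM^3)^\Delta/N$. These events are conditionally independent for the $r$ links.

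The positions of the links can be chosen in at most $\tau^{2r}/r!\le(Cb\tau)^r$ ways. By (1), the probability in the symbol model that such links exist is at most

$$\Big(\frac{Cb\tau\,(bM^3)^\Delta}{N}\Big)^r\le N^{-0.4r}\le M^{-c\tau}.$$

Lemmas 7.1 and 7.2 again give the bound $C^\tau M^{3-c\tau}$.

### 8.3 The remaining case

The last two subsections also apply with the diagrams exchanged. We may therefore assume that at least $0.8a$ shared ends lie on stars of $\mathcal D$, and that at least $0.8a$ lie on stars of $\mathcal D'$. So at least $0.6a\ge\tau/160$ shared ends lie on stars in both diagrams. We call these *twin ends*.

Let $Q$ be the set of profiles of twin ends, so that $|Q|\le\tau/b$. Let $\mathcal S$ be the set of all stars at profiles of $Q$, and let $\mathcal O$ be the set of the other tracks.

*Suppose that $\mathcal O$ is nonempty.* Since the pair is closed or open, every component contains a track of $\mathcal O$. List $\mathcal O$ first. By Lemmas 7.1 and 7.2, it contributes at most $C^\tau M^3$.

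To describe $Q$, form a queue containing the fibres of the steps of $\mathcal O$. For each fibre in turn, record the new profiles of $Q$ that lie in it, and append their $b$ fibres to the queue. By connectivity, all of $Q$ gets recorded. The queue has total length at most $\tau$. The numbers of profiles recorded at its fibres can be chosen in at most $4^\tau$ ways, and each profile in at most $M^3$ ways. So there are at most $4^\tau M^{3\tau/b}$ possibilities for $Q$.

List $\mathcal S$ grouped by profile, in the sequence recorded. The spare bit of the shape separates the groups, so the stars are now determined. The two real steps with a given twin end both belong to $\mathcal S$. The earlier one is not forced, and has factor at most $1/M$. The total weight is therefore at most

$$C^\tau M^{3+3\tau/b-\tau/160}\le C^\tau M^{3-c\tau}.$$

*Suppose that $\mathcal O$ is empty.* The pair is then connected, and consists of $k=\tau/b$ stars. If $k=2$ it is principal, which is excluded. So $k\ge3$, and one diagram has $k_1\ge\max(2,k/2)$ stars.

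Choose one profile of $Q$ in $N$ ways, and describe the others with the queue. The real steps of that diagram have distinct ends, so Lemma 5.1 bounds the weight by $N^{-k_1}$. Since $k_1-1\ge k/4$, the total weight is at most

$$C^\tau M^{3\tau/b}N^{1-k_1}\le C^\tau M^{3\tau/b-\tau/4}.$$

This completes the proof of Lemma 4.4. ∎

## 9. Proof of Lemma 4.5

A nonempty pair of length $\tau<b$ consists of two open tracks. They use the last $\ell$ blocks of $\pi$ and the last $\ell'$ blocks of $\pi'$, once each. These two sets of blocks have at least $\max(1,a)$ elements in common. For a uniform $\pi'$, the probability that they have at least $h$ in common is at most

$$\binom\ell h\Big(\frac{\ell'}b\Big)^h\le2^\tau\Big(\frac\tau b\Big)^h.$$

When $a\le\tau/96$, we use Lemma 7.3 with $h=1$. Otherwise we use Lemmas 7.1 and 7.2 with $h=\lceil\tau/96\rceil$. The average total value of the pairs of length $\tau$ is thus at most

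$$C_0^\tau M^3\Big(M^{-\tau/32}\,\frac\tau b+\Big(\frac\tau b\Big)^{\tau/96}\Big),$$

for an absolute constant $C_0\ge1$ that does not depend on $\delta$.

Fix $\delta=(2C_0)^{-96}$, and suppose that $M\ge(2C_0)^{32}$. For $\tau<\delta b$, the displayed quantity is at most $2M^32^{-\tau}$. For each fixed $\tau$ it tends to $0$. The lemma follows by dominated convergence. ∎

## 10. Lower bound

*Proof of Theorem 1.3.* As in the lower bound of [CP], we test many starting points and then take a union bound over schedules. Fix any order of the players. Put $h=\lfloor\sqrt N/n^2\rfloor+2$ and $k=\lceil n\log n\rceil$. Choose $k$ independent uniform profiles, and reveal their trajectories one after another, for $h$ rounds each.

A trajectory that reaches an equilibrium within $h-2$ rounds reads some key twice. Until it reads a key that has already been revealed, it can be coupled with a walk that uses fresh uniform responses. The profile of this walk is uniform at every time. Its profiles at two different turns of the same player are independent.

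At most $kh$ keys of each player are ever revealed, and each key is read at no more than $m$ profiles. So, conditionally on the earlier trajectories, the current one reads a revealed key with probability at most

$$nh\cdot\frac{khm}N=O\Big(\frac{\log n}{n^2}\Big)\le\frac1e.$$

Hence the given order takes every profile to an equilibrium within $h-2$ rounds with probability at most $e^{-k}\le n^{-n}$. Since $n!/n^n\to0$, the theorem follows. ∎
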